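# The Price of Truthfulness in Multi-Slot Sponsored Search Auctions with Changing Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auctioneer must learn click-through rates (CTRs) while selling ad slots, over $T$ rounds, to advertisers whose values change. With one slot, the optimal regret is known to be of order $\sqrt T$ for myopic advertisers, and of order $T^{2/3}$ for fully patient ones when truthfulness must hold for every click realization. We determine the optimal regret under truthfulness in expectation, for every degree of patience and in the multi-slot cascade model with all parameters unknown. Suppose that advertisers discount the future with effective horizon $H\le T$, and that a deviation may gain at most $\epsilon$ in total, where $\epsilon$ is at least inverse polynomial in $T$. For fixed numbers of ads and slots, the optimal regret is
$$\tilde\Theta\Big(\sqrt T+\min\{H^{2/3},\,H/\epsilon\}\Big),$$
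both for the social welfare and for the auctioneer's revenue. The lower bound places no restriction on the structure of the mechanism. The tolerance $\epsilon$ cannot be dropped: with unknown ad-dependent externalities, exact truthfulness forces linear regret.

*Keywords:* mechanism design, online learning, sponsored search auctions.

## 1. Introduction

In a sponsored search auction (SSA), advertisers bid for clicks and the auctioneer chooses which ads to display. The auctioneer learns the CTR of an ad only by displaying it. Today's bids therefore affect tomorrow's estimates, and a forward-looking advertiser can exploit this. The question is how much regret must be accepted to prevent such manipulation.

For one slot, Devanur and Kakade [1] and Babaioff, Sharma and Slivkins [2] showed that deterministic mechanisms that are truthful for every click realization have regret of order $T^{2/3}$. Babaioff, Kleinberg and Slivkins [3] recovered the usual bandit rate $\tilde O(\sqrt T)$ under truthfulness in expectation, provided that each advertiser has one fixed value and bids once.

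Gatti, Lazaric, Rocco and Trovò [4] considered several slots under the cascade model [5, 6], with reports that may change between rounds. They obtained regret $\tilde O(T^{2/3})$ in several settings and left two main questions. The first asks for lower bounds under truthfulness in expectation, and whether $\sqrt T$ is attainable, with position-dependent externalities. The second asks the same for unknown ad-dependent externalities, where they suspected that the regret is linear.

Later work has relaxed the incentive constraints in two ways. Feng, Liaw and Zhou [7] obtained regret $\tilde\Theta(\sqrt T)$ for one slot and myopic advertisers with changing values. They asked what happens when advertisers discount the future. Chen, Feng and Zhao [8] allowed a bounded gain from deviating, in a procurement model with one-time bids. Under a margin condition, they obtained regret $\tilde O(\sqrt T)$ with gain $\tilde O(T^{3/4})$. Their lower bound concerns mechanisms that freeze their payment estimates. Kandasamy et al. [9] proved a $T^{2/3}$ barrier in a different model, where agents do not know their own values.

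We let values change over time, as in [7], and treat both relaxations together. Our results are the following.

- *Lower bound.* Every mechanism has regret $\tilde\Omega(\sqrt T+\min\{H^{2/3},H/\epsilon\})$, even when only the qualities of the ads are unknown. For patient advertisers, reducing the regret polynomially below $T^{2/3}$ means letting some advertiser gain $\tilde\Omega(T^{1/3})$ by lying.
- *Matching mechanisms.* The same rate is attainable when all qualities and all externalities are unknown. In particular, regret $\tilde O(\sqrt T)$ is compatible with an inverse-polynomial gain up to horizon $H=T^{3/4}$, and not beyond.
- *Exact truthfulness.* When $\epsilon=0$, any positive discount factor forces regret $\tilde\Omega(T^{2/3})$, and unknown ad-dependent externalities force linear welfare regret.

These results answer the question of [7], and both questions of [4] in the model with changing values. The lower bounds beyond $\sqrt T$ do not apply when values are constant.

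We borrow several ideas. Delaying feedback against discounting agents appears in [10, 11], and adding a strictly truthful component appears in [12]. Entropy-regularized VCG payments are due to Huang and Kannan [13]. Zhao et al. [14] showed that optimism with such a regularizer makes the loss quadratic in the estimation error. We also use self-resampling [3], team payments [15] and randomized multilevel estimation [16]. The lower bound starts from the path independence of utilities in truthful mechanisms [17].

Section 2 collects the tools, and Section 3 states the problem and the main theorem. Section 4 gives the lower bound, Section 5 the mechanisms, and Section 6 the results on exact truthfulness. The proofs of the theorems are in the appendices.

## 2. Preliminaries

### 2.1 Economic Mechanisms

Let $f$ be a randomized allocation rule for one round, and let $x_i(b)$ be the click probability of ad $i$ under bids $b\in[0,1]^N$. *Self-resampling* with parameter $\mu\in(0,1)$ works as follows [3]. Independently for each $i$, set $\chi_i=1$ with probability $1-\mu$. Otherwise set $\chi_i=\xi_i^{1/(1-\mu)}$, with $\xi_i$ uniform on $[0,1]$. Apply $f$ to the bids $(\chi_ib_i)_i$. The price per click is $b_i$ if $\chi_i=1$, and $b_i(1-1/\mu)$ otherwise.

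**Lemma 1** ([3]). *Fix $b_{-i}$, and let $\tilde x(u)$ be the click probability of ad $i$ under self-resampling when it bids $u$. With value $v$, its expected utility is*
$$(v-u)\tilde x(u)+\int_0^u\tilde x(y)\,dy\ \in[-1,1].$$
*If $x_i$ is nondecreasing in $b_i$ for all bids of the others, then $u=v$ is optimal.*

*Proof.* For an independent uniform $\xi$, the variables $\xi\chi_i$ and $\xi^{1/(1-\mu)}$ both have $m$-th moment $(1-\mu)/(1-\mu+m)$, so they have the same law. The expected rebate is therefore $u\,\mathbb E\,\tilde x(\xi u)=\int_0^u\tilde x$. Monotonicity of $x_i$ passes to $\tilde x$, which gives the last claim. ∎

### 2.2 Multi-Armed Bandit

If $\hat z$ is the average of $n$ Bernoulli samples with mean $z$, then with probability at least $1-2e^{-\ell}$,
$$|\sqrt{\hat z}-\sqrt z|\le\sqrt{\ell/n},\quad\text{and hence}\quad|\hat z-z|\le2\sqrt{\ell/n}.\tag{1}$$
This follows from the Chernoff bound and $\mathrm{kl}(a,z)\ge(\sqrt a-\sqrt z)^2$.

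Both of our mechanisms use a soft maximum in which each arm has its own temperature. Let $\Theta$ be a set of $M$ arms, with scores $a\in\mathbb R^\Theta$ and temperatures $\sigma_\theta>0$. For distributions $\pi$ on $\Theta$, define
$$S_\sigma(\pi)=\sum_\theta\sigma_\theta\pi_\theta\ln\frac1{\pi_\theta},\qquad \Phi_\sigma(a)=\max_\pi\ \langle\pi,a\rangle+S_\sigma(\pi).$$
The maximizer $\pi_\sigma(a)$ has coordinates $\exp((a_\theta-\nu)/\sigma_\theta-1)$, where $\nu$ normalizes them. It is smooth in $a$ and equals $\nabla\Phi_\sigma(a)$.

**Lemma 2.** *Let $\pi=\pi_\sigma(a)$.*

*(a) $\Phi_\sigma(a)\ge\max_\theta a_\theta$, and $0\le S_\sigma(\pi)\le\langle\pi,\sigma\rangle\ln T+M\max_\theta\sigma_\theta/T$ for every $T\ge1$.*

*(b) If $a=w+\Delta$ with $\Delta\ge0$, then $\Phi_\sigma(w)-\langle\pi,w\rangle-S_\sigma(\pi)\le\sum_\theta\pi_\theta\Delta_\theta^2/(2\sigma_\theta)$.*

*(c) If $\dot\pi$ is the derivative of $\pi_\sigma$ at $a$ in direction $y$, then $\langle\dot\pi,x\rangle\ge-\sum_\theta\pi_\theta(x_\theta-y_\theta)^2/(4\sigma_\theta)$ for every $x\in\mathbb R^\Theta$.*

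*Proof.* (a) Use point masses, and $p\ln(1/p)\le p\ln T+1/T$.

(b) Substitute $a_\theta=\nu+\sigma_\theta(1+\ln\pi_\theta)$. For any distribution $p$, the difference $\langle p-\pi,w\rangle+S_\sigma(p)-S_\sigma(\pi)$ equals
$$\sum_\theta\Big[(\pi_\theta-p_\theta)\Delta_\theta-\sigma_\theta\Big(p_\theta\ln\frac{p_\theta}{\pi_\theta}-p_\theta+\pi_\theta\Big)\Big].$$
Each term is largest at $p_\theta=\pi_\theta e^{-\Delta_\theta/\sigma_\theta}$. There it equals $\pi_\theta(\Delta_\theta-\sigma_\theta+\sigma_\theta e^{-\Delta_\theta/\sigma_\theta})\le\pi_\theta\Delta_\theta^2/(2\sigma_\theta)$.

(c) We have $\dot\pi_\theta=\pi_\theta(y_\theta-\dot\nu)/\sigma_\theta$ and $\sum_\theta\dot\pi_\theta=0$. Hence $\langle\dot\pi,x\rangle=\sum_\theta\pi_\theta(y_\theta-\dot\nu)(x_\theta-\dot\nu)/\sigma_\theta$. Finally, $(y_\theta-\dot\nu)(x_\theta-\dot\nu)\ge-(x_\theta-y_\theta)^2/4$. ∎

## 3. Problem Statement

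### 3.1 Sponsored search auction model

There are $K$ slots and $N\ge K+2$ ads, one per advertiser. An allocation $\theta$ is an ordered list of $K$ distinct ads. Let $\Theta$ be the set of allocations and $M=|\Theta|\le N^K$. The auctioneer may also display an empty page.

The user starts at slot 1. On observing ad $i$ in slot $m$, she clicks it with probability $q_i$, its *quality*. Independently, she continues to the next slot with probability $\gamma_{m,i}$. If $\theta$ places ad $i$ in slot $m$ and ad $\alpha(l)$ in each slot $l<m$, the CTR of ad $i$ is
$$z_i(\theta)=q_i\prod_{l<m}\gamma_{l,\alpha(l)}.$$
An ad that is not displayed has $z_i(\theta)=0$. The externalities are *position-dependent* if $\gamma_{m,i}$ depends only on $m$, and *ad-dependent* if $\gamma_{m,i}=c_i$.

### 3.2 Mechanism design problem

For values per click $v\in[0,1]^N$, let $w_v(\theta)=\sum_iv_iz_i(\theta)$ be the social welfare of $\theta$. Let $W(v)$ be its maximum, and let $W_{-i}(v)$ be its maximum over allocations without ad $i$. With known CTRs, the VCG mechanism gives advertiser $i$ utility $W(v)-W_{-i}(v)$. Its revenue is $W(v)-\sum_i(W(v)-W_{-i}(v))$.

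### 3.3 Online learning mechanism design problem

The auction runs for $T\ge3$ rounds with independent users. The values $v_{i,t}\in[0,1]$ are arbitrary and fixed in advance. In round $t$ the mechanism receives bids $b_t$, displays a page, observes the clicks $\mathrm{cl}_{i,t}\in\{0,1\}$, and charges payments $p_{i,t}$. Payments can be any integrable function of the information available at that point, and can be negative. The utility of advertiser $i$ in round $t$ is $u_{i,t}=v_{i,t}\mathrm{cl}_{i,t}-p_{i,t}$.

Advertisers have a discount factor $\beta\in[0,1]$. Their *effective horizon* is $H=\min\{T,1/(1-\beta)\}$.

A mechanism is **$(\beta,\epsilon)$-truthful** if the following holds for all parameters, all values, all fixed bid sequences of the other advertisers, and every round $s$. No strategy of advertiser $i$ that is truthful before round $s$ increases
$$\mathbb E\sum_{t\ge s}\beta^{t-s}u_{i,t}$$
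by more than $\epsilon$ relative to truthful bidding. A strategy may depend on the true parameters and on everything that happened in earlier rounds. The expectation covers both the clicks and the mechanism's randomness. Thus $\epsilon$ bounds the whole gain, not the gain per round.

A mechanism is *individually rational* (IR) if $\mathbb E\sum_tu_{i,t}\ge0$ under truthful bidding. Under truthful bidding, the welfare regret $R_T^{SW}$ and the revenue regret $R_T$ are the expected total losses relative to running VCG with known CTRs in every round. Revenue is welfare minus utilities, so
$$R_T=R_T^{SW}+\sum_i\Big(\mathbb E\sum_tu_{i,t}-\sum_t\big(W(v_t)-W_{-i}(v_t)\big)\Big).\tag{2}$$

**Theorem 1.** *Fix $N$, $K$ and $C>0$. For every $\beta\in[0,1]$ and $\epsilon\ge T^{-C}$, the smallest worst-case regret of a $(\beta,\epsilon)$-truthful IR mechanism is*
$$\tilde\Theta\Big(\sqrt T+\min\{H^{2/3},H/\epsilon\}\Big).$$
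*This holds for both $R_T^{SW}$ and $R_T$, and one mechanism attains both bounds. The rate is the same whether all the parameters or only the qualities are unknown.*

Here $\tilde\Theta$ hides powers of $\ln T$ and constants depending on $N$, $K$ and $C$. Table 1 compares our results, in bold, with earlier ones.

| Truthfulness | Patience | Unknown | Regret |
|---|---|---|---|
| exact, for all clicks, $K=1$ | $\beta=1$ | $q$ | $\tilde\Theta(T^{2/3})$ [1, 2] |
| exact, $K=1$ | $\beta=0$ | $q$ | $\tilde\Theta(\sqrt T)$, revenue [7] |
| exact | $\beta=1$ | $q$ | $\tilde O(T^{2/3})$ [4] |
| $\epsilon\ge T^{-C}$ | $H\le T^{3/4}$ | all | $\boldsymbol{\tilde\Theta(\sqrt T)}$ |
| $T^{-C}\le\epsilon\le H^{1/3}$ | $H\ge T^{3/4}$ | all | $\boldsymbol{\tilde\Theta(H^{2/3})}$ |
| $H^{1/3}\le\epsilon\le H/\sqrt T$ | $H\ge T^{3/4}$ | all | $\boldsymbol{\tilde\Theta(H/\epsilon)}$ |
| $\epsilon\ge H/\sqrt T$ | any | all | $\boldsymbol{\tilde\Theta(\sqrt T)}$ |
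| exact | $\beta>0$ | $q$ | $\boldsymbol{\tilde\Omega(T^{2/3})}$ |
| exact, $K=2$ | any | $c$ | $\boldsymbol{\Theta(T)}$, welfare |

*Table 1: Regret bounds when bids may change in every round.*

## 4. A Lower Bound with Unknown Qualities

**Theorem 2.** *There is an absolute constant $c_0>0$ with the following property. Suppose that all $\gamma_{m,i}=1$ and that the mechanism knows this. For every $\epsilon\ge0$, every $(\beta,\epsilon)$-truthful mechanism has an instance with*
$$R_T^{SW}\ge c_0\Big(\sqrt T+\frac{\min\{H^{2/3},H/\epsilon\}}{\ln^3T}\Big).$$
*If the mechanism is IR, the same bound holds for $R_T$.*

*Remark 1 (Strength of the bound).* The proof uses only deviations that are fixed in advance, and value sequences that change at most three times. It does not assume separate exploration and exploitation phases, or bounded payments.

*(Comments on the proof.)* We compute in two ways the utility of an advertiser whose ad is tied with its competitors. Raising her value from zero in all rounds simultaneously shows that this utility is at most about the regret $R$.

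We then raise her value one block of $L\ge R$ rounds at a time, *from the last block to the first*. In each block she is now a newcomer with only $O(L)$ samples. The mechanism cannot locate her threshold more precisely than $1/\sqrt L$, which leaves her a total utility of about $H/\sqrt L$. The two computations can differ by about $\epsilon$ per block. Taking $L\approx\max\{R,\epsilon^2\}$ gives the bound.

## 5. Learning with Position- and Ad-Dependent Externalities

In this section all parameters are unknown and $\epsilon>0$. Set
$$\ell=\ln\frac{6M^3T^2}{\min\{\epsilon,1\}},\qquad D=\min\{T,\lceil H\ell\rceil\}.$$
Either $D=T$ or $\beta^D\le e^{-\ell}$, so advertisers hardly care about what happens more than $D$ rounds ahead.

### 5.1 Small tolerance

With externalities, maximizing the estimated welfare is not monotone in the true CTRs [4]. Our first mechanism, DM (delayed monotone), restores monotonicity at a cost proportional to the uncertainty of the allocation being displayed.

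*Exploration phase.* Display each allocation $n_0=\lceil4\ell(\sqrt T+H^{2/3})\rceil$ times, or until the rounds run out. Charge nothing.

*Exploitation phase.* In round $t$, use only the exploration data and the data from rounds up to $t-D$. Suppose these contain $m_t(\theta)$ displays of $\theta$, with click averages $\hat z_i(\theta)$. Put
$$\rho_\theta=\sqrt{\frac{\ell}{m_t(\theta)}}\le\frac12,\qquad\sigma_\theta=21N\rho_\theta,\qquad
\bar z_i(\theta)=\begin{cases}\big(\sqrt{\hat z_i(\theta)}+\rho_\theta\big)^2&\text{if }\sqrt{\hat z_i(\theta)}\ge2\rho_\theta,\\0&\text{otherwise.}\end{cases}$$
Let $\bar w_b(\theta)=\sum_ib_i\bar z_i(\theta)$. The rule $f_t(b)$ has two steps.

1. Draw $\theta$ from $\pi_\sigma(\bar w_b)$.
2. With probability $\rho_\theta\big(1-\frac1N\sum_jb_j\big)$ display the empty page, and otherwise display $\theta$.

Run $f_t$ with self-resampling, using $\mu=1/(2N\sqrt T)$ and fresh randomness in every round.

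**Theorem 3.** *DM is $(\beta,\epsilon)$-truthful. It charges per click, and a truthful advertiser has nonnegative utility in every realization. Both regrets are $O\big(N^2M\ell^2(\sqrt T+H^{2/3})\big)$.*

*Remark 2 (Monotonicity).* Estimation errors can make an advertiser's click probability decrease with her bid. By Lemma 2(c), the negative slope is of order at most $\rho^2/\sigma$. Step 2 contributes a positive slope of order $\rho/N$, which outweighs it.

### 5.2 Large tolerance

The second mechanism, SG (smoothed Groves), uses new data immediately and delays only its temperatures. Assume that $\eta:=\epsilon/(9K^2M\ell^2)\ge1$.

*Exploration phase.* Let $n_j=2^j\lceil\sqrt{T/M}\rceil$ for $j\ge0$. Draw $k\ge1$ with probability $2^{-k}$. Cycle through $\Theta$ for $\tau=\min\{T,Mn_k\}$ rounds, free of charge. For $j\le k$, let $\hat W^j_{-i}$ be the function $W_{-i}$ computed from the first $n_j$ displays of each allocation.

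*Exploitation phase.* Let $m_t(\theta)$ be the number of displays of $\theta$ before round $t$, with $m_t=0$ for $t\le1$. Let $\hat z_i(\theta)$ be the corresponding click averages. For ads in $\theta$, put $\bar z_i(\theta)=\min\{1,\hat z_i(\theta)+2\sqrt{\ell/m_t(\theta)}\}$, and put $\bar z_i(\theta)=0$ for the other ads. Define $\bar w_b$ as before, and set
$$\sigma_t(\theta)=\frac1\eta\cdot\frac{D}{D+m_{t-D}(\theta)}.$$
Display an allocation drawn from $\pi_t=\pi_{\sigma_t}(\bar w_{b_t})$ and charge
$$p_{i,t}=P_{i,t}-\sum_{j\ne i}b_{j,t}\mathrm{cl}_{j,t}-S_{\sigma_t}(\pi_t),\qquad
P_{i,t}=\hat W^0_{-i}(b_t)+2^k\big(\hat W^k_{-i}(b_t)-\hat W^{k-1}_{-i}(b_t)\big).$$
In addition, every advertiser receives a fixed rebate in round 1, specified in Appendix C.

**Theorem 4.** *SG is $(\beta,\epsilon)$-truthful and IR. Both regrets are $O(NB)$, where*
$$B=K\ell\sqrt{MT}+K^2M^2\ell^5H/\epsilon.$$

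*Remark 3 (The random exploration length).* The term $P_{i,t}$ must be independent of the bids of advertiser $i$. A plug-in estimate from $\sqrt T$ exploration rounds could have total bias of order $T^{3/4}$. The multilevel estimate has total bias $\tilde O(\sqrt T)$, with about the same expected amount of exploration.

*Proof of Theorem 1.* The lower bound is Theorem 2. For the upper bound, use SG if $\epsilon\ge\max\{H^{1/3},9K^2M\ell^2\}$, and DM otherwise. In the latter case, either $H^{2/3}\le H/\epsilon$ or $H$ is polylogarithmic in $T$. ∎

## 6. Exact Truthfulness

Theorem 3 depends only polylogarithmically on $1/\epsilon$. The case $\epsilon=0$ is nevertheless different.

**Theorem 5.**

*(a) For every $\beta>0$, Theorem 2 holds for $(\beta,0)$-truthful mechanisms with $H$ replaced by $T$.*

*(b) Let $K=2$, let the qualities be known, and let the ad-dependent parameters $c_i$ be unknown. For every $\beta\in[0,1]$, every $(\beta,0)$-truthful mechanism has an instance with $R_T^{SW}\ge T/75$.*

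*Remark 4.* By (a), the optimal regret under exact truthfulness does not interpolate between the two known endpoints. It jumps as soon as $\beta>0$. Part (b) confirms the linear regret suspected in [4], for changing values and deviations that may depend on past clicks. Theorem 3 shows that an inverse-polynomial tolerance removes this obstacle.

## 7. Conclusions and Future Work

We determined how the optimal regret of an SSA with changing values depends on the number of rounds, the patience of the advertisers and the permitted gain from lying. Unknown externalities do not affect this rate, unless truthfulness must be exact.

Two questions remain. First, our mechanisms treat each allocation as a separate arm. They therefore work for any stationary user model, but their regret and running time are polynomial in $N^K$. The optimal dependence on $N$ and $K$ under the cascade model is open. Second, both mechanisms sometimes pay the advertisers, and SG is IR only in expectation. We do not know whether the same rates are attainable with per-click prices between zero and the bid.

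## Appendix A. Proof of Theorem 2

Call an instance *competitive* if, in every round, at least $K+1$ ads attain $\max_iq_iv_{i,t}$. On such instances $W=W_{-i}$ for all $i$, so (2) and IR give $R_T\ge R_T^{SW}$. It therefore suffices to bound from below any $R$ such that $R_T^{SW}\le R$ on all competitive instances.

We use the following change of measure. Suppose that an ad of quality $1/2$ is displayed at most $m$ times in expectation in the first $t$ rounds. Change its quality to $q'\in[1/3,1/2]$ and keep the bids fixed. Then the law of these rounds changes in total variation by at most
$$\tfrac32\big(\tfrac12-q'\big)\sqrt m.\tag{3}$$
This follows from the chain rule for relative entropy, Pinsker's inequality and $\mathrm{kl}(\frac12,q')\le\frac92(\frac12-q')^2$; see [18].

**Step 1: the base instance.** All qualities are $1/2$. There are $K+2$ *active* ads with value $1/2$, and the others have value 0. Each slot without an active ad loses $1/4$. So if $R\le h/16$ for some $h\le T$, then some active ad is displayed at least $(Kh-4R)/(K+2)\ge h/4$ times in expectation in the first $h$ rounds.

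Take $h=T$ and lower the quality of that ad by $1/(12\sqrt T)$. The instance remains competitive. By (3) the ad is still displayed at least $T/8$ times, and each display loses $1/(24\sqrt T)$. Hence, whether or not $R\le T/16$,
$$R\ge\sqrt T/192.\tag{4}$$
This is the standard argument; compare [7].

If $\epsilon>\sqrt T$, then $H/\epsilon\le\sqrt T$ and (4) proves the theorem. So assume $\epsilon\le\sqrt T$, which gives $Q:=R+\epsilon+1=O(R)$. Let $h=\lfloor H\rfloor$. We may also assume $R\le h/16$.

Let ad 1 be an active ad that is displayed at least $h/4$ times in the first $h$ rounds. From now on we vary only its quality $q\in[1/3,1/2]$ and its values in these rounds. Its later values are 0.

Let $x_t(b)$ be its click probability in round $t$ when it bids $b\in[0,1]^h$. Let $U(v)$ be its expected discounted utility when it has values $v$ and is truthful. Put $d_t=\beta^{t-1}$. For $t\le h$ we have $d_t\in[1/3,1]$, because $\beta\ge1-1/H$. Truthfulness gives
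$$U(v)\ge U(b)+\sum_{t\le h}d_t(v_t-b_t)x_t(b)-\epsilon\qquad\text{for all }v,b\in[0,1]^h.\tag{5}$$
This is the only consequence of truthfulness that we use.

Write $G(u)=U(u,\dots,u)-U(0,\dots,0)$ and $X(u)=\sum_{t\le h}d_tx_t(u,\dots,u)$. We add a subscript $q$ when needed.

Ad 1 ties with the other active ads at the value $\bar v_q=1/(4q)$. For a constant value $u<\bar v_q$, the instance is competitive and each display of ad 1 loses $q(\bar v_q-u)$. Therefore
$$(\bar v_q-u)X_q(u)\le R.\tag{6}$$
Similarly, an ad 1 that bids 0 is displayed at most $4R$ times in expectation. By the choice of ad 1, we also have $X_{1/2}(1/2)\ge h/24$.

**Step 2: integrating from the last block to the first.** Let $L$ be an integer with $Q\le L\le h$. Split the first $h$ rounds into $J\le2h/L$ consecutive blocks of length at most $L$.

Let $a_j(u)$ be the sum of $d_tx_t$ over block $j$ when ad 1 bids 0 before that block and $u$ within it. Later bids do not affect this quantity. Put $A(u)=\sum_ja_j(u)$. We claim that for every grid $0=u_0<\dots<u_r\le1$,
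$$\sum_{l=1}^r(u_l-u_{l-1})A(u_{l-1})-rJ\epsilon\ \le\ G(u_r)\ \le\ \sum_{l=1}^r(u_l-u_{l-1})A(u_l)+rJ\epsilon.\tag{7}$$
Let $b^{j,l}$ equal 0 before block $j$, $u_l$ within it, and $u_r$ after it. Applying (5) in both directions gives
$$(u_l-u_{l-1})a_j(u_{l-1})-\epsilon\le U(b^{j,l})-U(b^{j,l-1})\le(u_l-u_{l-1})a_j(u_l)+\epsilon.$$
Since $b^{j,0}=b^{j+1,r}$, the sum over $j$ and $l$ telescopes to $G(u_r)$. This proves (7). The same argument with a single block proves (7) with $X$ in place of $A$ and $J=1$.

**Step 3: a newcomer below the threshold gets few clicks.** Let $\lambda=\lceil\log_2h\rceil+1$. Use the single-block upper bound with $u_l=\bar v_q(1-2^{-l})$ for $l<\lambda$, and $u_\lambda=\bar v_q$. By (6), each term except the last is at most $R$. The last term is at most 1. Hence $G_q(\bar v_q)\le\lambda Q$.

The lower bound in (7), with the grid $0,u,\bar v_q$, now gives
$$(\bar v_q-u)A_q(u)\le Z:=\lambda Q+2J\epsilon\qquad\text{for }0<u<\bar v_q.\tag{8}$$

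**Step 4: a newcomer just above the threshold gets many clicks.** Let $q=1/2$. Choose $\kappa=2^{-k-1}$ with $1/(800\sqrt L)<\kappa\le1/(400\sqrt L)$. Then $k\ge3$ and $k=O(\lambda)$.

The single-block lower bound, with the grid $0,\frac12,\frac12+\kappa$, gives
$$G(\tfrac12+\kappa)\ge\kappa h/24-2\epsilon.$$
Next use the upper bound in (7) with $u_l=(1-2^{-l})/2$ for $l\le k$, and $u_{k+1}=\frac12+\kappa$. By (8), each of the first $k$ terms is at most $Z$. Hence
$$G(\tfrac12+\kappa)\le kZ+2\kappa A(\tfrac12+\kappa)+(k+1)J\epsilon.$$
Since $(k+1)J\epsilon+2\epsilon\le kZ$, we obtain
$$A_{1/2}(\tfrac12+\kappa)\ge h/48-kZ/\kappa.\tag{9}$$

**Step 5: moving the threshold.** Let $q'=1/(2+8\kappa)$, so that $\bar v_{q'}=\frac12+2\kappa$ and $\frac12-q'\le2\kappa$. Consider the run that defines $a_j$ when $q=1/2$. Up to the end of block $j$, ad 1 is displayed at most $4R+L\le5L$ times in expectation.

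By (3), changing the quality to $q'$ changes each display probability in that block by at most $3\kappa\sqrt{5L}<1/48$. A click probability is the quality times the display probability, and $q'\ge1/3$. So (9) gives
$$A_{q'}(\tfrac12+\kappa)\ge\tfrac23A_{1/2}(\tfrac12+\kappa)-\frac h{144}\ge\frac h{144}-\frac{kZ}\kappa.$$
By (8), the left side is at most $Z/\kappa$. Thus $\kappa h\le144(k+1)Z$. For an absolute constant $C_0$, this implies
$$\frac h{\sqrt L}\le C_0\lambda\Big(\lambda Q+\frac{h\epsilon}L\Big).\tag{10}$$

**Step 6: choice of the block length.** Take $L=\lceil\max\{Q,(2C_0\lambda\epsilon)^2\}\rceil$.

If $L>h$, then either $Q>h$ or $h/\epsilon<2C_0\lambda\sqrt h$. The theorem then follows from $Q=O(R)$ or from (4), respectively.

Otherwise (10) applies, and its last term contributes at most half of the left side. Hence $h\le2C_0\lambda^2Q\sqrt L$, which gives
$$Q=\Omega\big(\min\{h^{2/3},h/\epsilon\}/\lambda^3\big).$$
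Together with $Q=O(R)$ and (4), this proves the theorem. ∎

## Appendix B. Proof of Theorem 3

Attach to each allocation an independent sequence of i.i.d. click vectors, whose $n$-th term is revealed at its $n$-th display. With probability at least $1-\delta$, where $\delta=2MKTe^{-\ell}$, inequality (1) holds for all allocations, all ads and all $n\le T$.

Call a round *good* if the averages it uses satisfy (1). This is determined before the round begins. Under any strategies, each round is good with probability at least $1-\delta$. We use the same convention in Appendix C.

**Step 1: the estimates.** Consider a good round, and drop the arguments $i$ and $\theta$.

If $\bar z=0$, then $\sqrt z\le3\rho$. Otherwise $\rho\le\sqrt z\le\sqrt{\bar z}\le\sqrt z+2\rho$, so that $0\le\bar z-z\le4\rho\sqrt z+4\rho^2\le8\rho\sqrt z$. In both cases,
$$|\bar z-z|\le8\rho\sqrt z,\qquad\bar z\ge z-9\ell/n_0.\tag{11}$$

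**Step 2: monotonicity.** Under $f_t(b)$, ad $i$ has click probability $x_i(b)=\langle\pi,z'\rangle$, where $\pi=\pi_\sigma(\bar w_b)$ and
$$z'_\theta=z_i(\theta)\Big(1-\rho_\theta\big(1-\tfrac1N\textstyle\sum_jb_j\big)\Big).$$
By (11), $|z'_\theta-\bar z_i(\theta)|\le9\rho_\theta\sqrt{z_i(\theta)}$ in a good round. Raising $b_i$ moves the scores in direction $\bar z_i$, so Lemma 2(c) gives
$$\frac{\partial x_i}{\partial b_i}\ge\sum_\theta\pi_\theta z_i(\theta)\Big(\frac{\rho_\theta}N-\frac{81\rho_\theta^2}{84N\rho_\theta}\Big)\ge0.$$

**Step 3: truthfulness.** Consider a deviation starting in round $s$. It has no effect on exploration rounds.

For $s\le t<s+D$, the rule $f_t$ depends only on exploration data and on rounds before $s$. Its law is therefore unaffected by the deviation. By Lemma 1 and Step 2, truthful bidding is optimal in such a round if the round is good. Otherwise the gain is at most 1, since truthful utility is nonnegative.

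Each later round contributes at most $e^{-\ell}$ after discounting. The total gain is thus at most $T(\delta+e^{-\ell})\le\epsilon$. Finally, the price per click never exceeds the bid, so truthful utility is nonnegative in every realization.

**Step 4: per-round regret.** Put $\zeta=9K\ell/n_0\le3K/\sqrt T$ and
$$e_t(b)=30N\ell\,\langle\pi_\sigma(\bar w_b),\rho\rangle+11NM/T.$$
Let $\mathrm{SW}_t(b)$ be the expected welfare of $f_t(b)$ when the values are $b$. In a good round, (11) gives $w_b-\zeta\le\bar w_b\le w_b+8K\rho$. The empty page costs at most $K\langle\pi,\rho\rangle$. By Lemma 2(a),
$$W(b)-\zeta\le\Phi_\sigma(\bar w_b)\le\mathrm{SW}_t(b)+e_t(b)\le W(b)+e_t(b).\tag{12}$$
Self-resampling changes some bid with probability at most $N\mu$. So the welfare loss in a good round is at most $\zeta+e_t(v_t)+KN\mu$.

By Lemma 1, the expected utility of advertiser $i$ is at most $\int_0^{v_{i,t}}x_i(u,v_{-i,t})\,du+N\mu$. Moreover, (11) gives
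$$x_i(b)\le\langle\pi,\bar z_i\rangle+\zeta=\frac{\partial}{\partial b_i}\Phi_\sigma(\bar w_b)+\zeta.$$
Integrate this, apply (12) at both endpoints, and use $W(0,v_{-i})\ge W_{-i}(v)$. The expected utility is then at most
$$W(v_t)-W_{-i}(v_t)+e_t(v_t)+2\zeta+N\mu.\tag{13}$$

**Step 5: global regret.** At the $m$-th display of $\theta$ in the exploitation phase, $m_t(\theta)\ge n_0+\max\{0,m-D\}$. By the Cauchy–Schwarz inequality, the sum of $\rho_\theta$ over all such displays of all allocations is at most
$$MD\sqrt{\ell/n_0}+2\sqrt{\ell MT}\le M\ell H^{2/3}+2\sqrt{\ell MT}.$$
With probability at least $1/2$ no bid is changed. The drawn allocation is then displayed with probability at least $1/2$. Hence $\mathbb E\sum_t\langle\pi_\sigma(\bar w_{v_t}),\rho\rangle$ is at most four times the bound above, and
$$\mathbb E\sum_te_t(v_t)=O\big(NM\ell^2(\sqrt T+H^{2/3})\big).$$
Exploration rounds and rounds that are not good number at most $Mn_0+\delta T$ in expectation. Each loses at most $K$ in welfare and gives each advertiser expected utility at most 1.

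Summing the bounds of Step 4 gives $R_T^{SW}=O(NM\ell^2(\sqrt T+H^{2/3}))$. Equations (2) and (13) give the bound on $R_T$. ∎

## Appendix C. Proof of Theorem 4

Let $\theta_t$ be the displayed allocation. Under truthful bidding, put $\Delta_t=\bar w_{v_t}-w_{v_t}$. In a good exploitation round, (1) gives
$$0\le\Delta_t(\theta)\le4K\sqrt{\ell/m_t(\theta)}.\tag{14}$$

**Step 1: truthfulness.** Fix advertiser $i$, and let $v_t$ consist of her value and the other advertisers' bids. Her strategy has no effect on $\tau$, on the exploration rounds, on the rebate, or on $P_{i,t}$.

For $t>\tau$, the conditional expectation of $u_{i,t}+P_{i,t}$, given the past and her bid, is
$$Y_t=\langle\pi_t,w_{v_t}\rangle+S_{\sigma_t}(\pi_t).$$
Whatever she bids, $0\le Y_t\le\Phi_{\sigma_t}(w_{v_t})\le K+\ln M$. If she is truthful and the round is good, Lemma 2(b) and (14) give
$$\Phi_{\sigma_t}(w_{v_t})-Y_t\le8K^2\ell\eta\sum_\theta\pi_t(\theta)\Big(\frac1{m_t(\theta)}+\frac1D\Big),$$
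where we used $m_{t-D}\le m_t$.

A deviation starting in round $s$ does not affect $\sigma_t$ for $t<s+D$. In these rounds, her gain is therefore bounded by the expected shortfall $\Phi_{\sigma_t}(w_{v_t})-Y_t$ of truthful bidding. We have $\sum_{t>\tau}1/m_t(\theta_t)\le M(1+\ln T)$ and $\ell\ge2+\ln T$. So the good rounds among them contribute at most $8K^2M\ell^2\eta$.

Rounds that are not good, together with rounds $t\ge s+D$, contribute at most $T(K+\ln M)(\delta+e^{-\ell})\le1$. The total gain is at most $9K^2M\ell^2\eta=\epsilon$.

**Step 2: welfare regret.** We have
$$\mathbb E\tau\le\sum_{k\ge1}2^{-k}\min\{T,Mn_k\}=O(\ell\sqrt{MT}).$$
In a good exploitation round, $W(v_t)\le\Phi_{\sigma_t}(\bar w_{v_t})$. The welfare loss is thus at most $\langle\pi_t,\Delta_t\rangle+S_{\sigma_t}(\pi_t)$. By (14) and the Cauchy–Schwarz inequality, the first terms sum to at most $8K\sqrt{\ell MT}$ in expectation.

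At the $m$-th display of $\theta$, we have $D+m_{t-D}(\theta)\ge\max\{D,m-1\}$. Hence $\sum_{t>\tau}\sigma_t(\theta_t)\le MD(2+\ln T)/\eta$, and Lemma 2(a) gives
$$\mathbb E\sum_{t>\tau}S_{\sigma_t}(\pi_t)\le MD\ell^2/\eta+M=O(B).\tag{15}$$
The last equality holds for $T\ge M$; otherwise there are no exploitation rounds. Adding $K\,\mathbb E\tau+K\delta T$ gives $R_T^{SW}=O(B)$.

**Step 3: the bias of $P_{i,t}$.** Fix $t$, and let $j\ge1$ be the largest index with $Mn_j<t$, if one exists. Then $t>\tau$ exactly when $k\le j$. The index $k$ is independent of the click sequences, so the corrections telescope:
$$\mathbb E\big[\mathbf 1\{t>\tau\}P_{i,t}\big]=\mathbb E\hat W^j_{-i}(v_t)-\Pr(t\le\tau)\,\mathbb E\hat W^0_{-i}(v_t).$$
Since $n_j\ge t/(2M)$, inequality (1) shows that this differs from $W_{-i}(v_t)$ by at most
$$K\Pr(t\le\tau)+2K\sqrt{2M\ell/t}+K\delta.$$
If no such $j$ exists, then $t\le\tau$ surely and the same bound holds. These errors sum to $O(B)$ over $t$.

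**Step 4: individual rationality and revenue.** Before the rebate, the expected total utility of advertiser $i$ is
$$\mathbb E\sum_{t\le\tau}u_{i,t}+\mathbb E\sum_{t>\tau}(Y_t-P_{i,t}).$$
By Steps 2 and 3, this is within $C_1B$ of $\sum_t(W(v_t)-W_{-i}(v_t))\ge0$, for an absolute constant $C_1$. Set the rebate to $C_1B$. Then SG is IR, and (2) gives $R_T=O(NB)$. ∎

## Appendix D. Proof of Theorem 5

**(a)** Use the setting of Appendix A with $h=T$. Inequality (5) holds with $\epsilon=0$ and positive weights $d_t=\beta^{t-1}$.

As a function of $u$, the utility $U(0,\dots,0,u,v_{t+1},\dots,v_T)$ has subgradient $d_tx_t(0,\dots,0,u)$ at every point. It is therefore convex, and its increments are integrals of this subgradient. Changing the coordinates from the last to the first gives
$$U(v)=U(0)+\sum_td_t\phi_t(v_t),\qquad\phi_t(u)=\int_0^ux_t(0,\dots,0,y)\,dy.$$
Apply (5) to two sequences that differ only in round $t$, and divide by $d_t$. This gives
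$$\phi_t(u)\ge\phi_t(b_t)+(u-b_t)x_t(b)\qquad\text{for all }u\text{ and }b.$$
Summing over $t$ shows that the function $\sum_t\phi_t(v_t)$ satisfies (5) with $\epsilon=0$ and all weights equal to 1. Appendix A then applies with $h=T$.

**(b)** Let all qualities be $1/2$. Let $v_1=0.3$ and $v_2=0.54$ in every round, and let $v_{3,t}\in\{0.6,1\}$. All further ads have value 0 and continuation probability $0.1$. Consider the two parameter vectors
$$c=(0.9,\,0.6,\,0.1),\qquad c'=(0.1,\,0.9,\,0.1).$$
Under $c$, allocation $(i,j)$ has welfare $(v_i+c_iv_j)/2$. If $v_{3,t}=0.6$, the optimum is $(2,3)$, with welfare $0.45$. If $v_{3,t}=1$, the optimum is $(1,3)$, with welfare $0.6$. In both cases every other page loses at least $0.03$.

Fix a round $t$, the earlier bids, and a history $\omega$ of pages and clicks before round $t$ that has positive probability under $c$. It also has positive probability under $c'$. Given $\omega$ and the bids, the law of the page in round $t$ does not depend on the parameters. Let $r$ be the probability that the page is not $(2,3)$ when ad 3 bids $0.6$. Let $r'$ be the probability that it is not $(1,3)$ when ad 3 bids 1.

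Now apply truthfulness under $c'$, with $s=t$. Take two value sequences for ad 3 that differ only in round $t$. With either sequence, the advertiser can report the other one, and do so only when $\omega$ occurs. Adding the two incentive constraints cancels all payments and all later rounds. It follows that her click probability given $\omega$ is at least as large with bid 1 as with bid $0.6$.

Under $c'$, her CTR is $0.45$ in $(2,3)$, is $0.05$ in $(1,3)$, and never exceeds $0.5$. Therefore
$$0.45(1-r)\le0.05(1-r')+0.5r',$$
that is, $r+r'\ge8/9$.

Finally, draw the values $v_{3,t}$ independently and uniformly from $\{0.6,1\}$. Under $c$, the expected loss in every round is at least $0.03\cdot\frac12\cdot\frac89=\frac1{75}$. Some fixed value sequence therefore has regret at least $T/75$. ∎
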